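# Counting dynamically correlated molecules in glassforming liquids: An absolute and optimal lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of dynamically correlated molecules in a supercooled liquid is commonly estimated from the temperature derivative $\chi_T$ of a two-time correlator, up to an unknown normalization. We show that the correlator itself controls this normalization. For Newtonian dynamics, and for any Markov dynamics with detailed balance, we prove that the number is at least $k_BT^2I/c$. Here $c$ is the specific heat and $I$ is the Fisher information that the single-molecule relaxation spectrum carries about temperature. The bound has no free prefactor and is optimal, to within one molecule, given these data. It also applies to the three-point correlation function, whose extent is therefore at least quadratic in $\chi_T$. For reversible dynamics with a constant stretching exponent $\beta$, it exceeds the standard rigorous count by at least $e^2/[(1-\beta)^2(1+2\beta)]$, a factor of 17 to 39 for seven common liquids. A version based on aging holds without energy conservation, involves the configurational specific heat, and ties stretching to the correlation volume.

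## I. Introduction

Molecules in a liquid near its glass transition do not relax independently. Fast and slow regions coexist, and their size is a central quantity in most theories of the slowing down [1,2]. Simulations measure it through the four-point susceptibility $\chi_4(t)$, the volume integral of the correlation between local relaxation events. In molecular liquids $\chi_4$ is very hard to access, and one relies on indirect routes.

The most widely used route is the inequality of Berthier *et al.* [3,4],

$$\chi_4(t)\ge \frac{k_BT^2}{c_p}\,\chi_T(t)^2,\qquad \chi_T=\frac{\partial F}{\partial T},\tag{1}$$

where $F(t)$ is a normalized correlator and $c_p$ is the specific heat per molecule. Dalle-Ferrier *et al.* [5] converted $\chi_T$ into two numbers of molecules,

$$N_{{\rm corr},T}=\sqrt{\frac{k_BT^2}{\Delta c_p}}\,\max_t|\chi_T(t)|,\qquad N_{{\rm corr},4}=N_{{\rm corr},T}^2,\tag{2}$$

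with $\Delta c_p$ the configurational specific heat. They found that $N_{{\rm corr},T}$ grows slowly on cooling and reaches 8 to 16 at $T_g$. The analysis has been extended to many materials [6,7] and complemented by nonlinear dielectric measurements [8].

A susceptibility is the product of a volume and an amplitude, and Eq. (2) assumes that the amplitude is of order one. This difficulty, noted in Ref. [5], has persisted. A recent survey [9] normalizes the data at $T_g$ because absolute values are uncertain, and takes the number of molecules proportional to $\chi_T$ where other authors [6,7] use $\chi_T^2$. Recent work also stresses that a growing susceptibility need not mean a growing range [10]. An older approach, due to Donth [11] and to Moynihan and Schroeder [12], does give absolute sizes from the width of the relaxation spectrum, but it postulates independent domains.

Several questions therefore remain. Can an absolute number be deduced from two-time data without a model? Is it linear or quadratic in $\chi_T$? What is the largest number these data guarantee? When is the use of $\Delta c_p$ legitimate?

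In this article, (i) we bound the amplitude in terms of $F$ alone; (ii) we deduce absolute lower bounds on the extent of the four-point and three-point functions; (iii) we optimize them and prove that the result, Eq. (20), cannot be improved; (iv) we evaluate it with published parameters; and (v) we treat thermostatted dynamics, for which Eq. (1) does not hold. No new experiment or simulation is reported.

## II. Absolute bounds on dynamic spatial correlations

### A. Preliminary: Independent domains

We begin with a heuristic argument in the spirit of Refs. [11,12]. Divide the liquid into domains of $n$ molecules. The enthalpy fluctuations of a domain act as temperature fluctuations of variance $k_BT^2/(nc_p)$. With $\lambda=-\partial\ln\tau/\partial\ln T$, they give $\ln\tau$ a variance $k_B\lambda^2/(nc_p)$. This cannot exceed the observed variance, so

$$n\ge\frac{k_B\lambda^2}{c_p\,{\rm Var}(\ln\tau)}.\tag{3}$$

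A narrow spectrum thus requires large domains, a trend opposite in origin to the factor $\beta$ that enters Eq. (2) through the slope of $F$. The argument assumes domains, a local temperature and frozen local rates. None of these is used below.

### B. Dynamics, probes and responses

Consider $N$ statistically equivalent molecules in the $NPT$ ensemble, with enthalpy $H$. Brackets denote equilibrium averages, and $\delta X=X-\langle X\rangle$. The probe is a unit vector $u_i$ attached to molecule $i$, and

$$C_i(t)=u_i(0)\cdot u_i(t),\qquad F(t)=\langle C_i(t)\rangle.$$

This covers all single-molecule rotational correlators, with $u_i$ a normalized set of real spherical harmonics. It also covers the self-intermediate scattering function, with $u_i=(\cos\mathbf k\cdot\mathbf r_i,\sin\mathbf k\cdot\mathbf r_i)$. Collective probes are treated in Sec. III D.

We consider two classes of dynamics.

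- **Class D** consists of deterministic flows that preserve the equilibrium measure, conserve $H$ and do not depend on $T$. It includes Newtonian dynamics. The evolution operators $U_t$ form a unitary group, so $(U_t+U_{-t})/2=\cos(t\mathcal L)$.
- **Class R** consists of Markov processes with detailed balance, whose evolution operator is $e^{-t\mathcal L}$. It includes Brownian, Monte Carlo and kinetically constrained dynamics. For a real liquid, it expresses the usual hypothesis that the slow variables evolve by reversible jumps and diffusion.

In both cases $\mathcal L$ is self-adjoint and nonnegative for the equilibrium scalar product. Set $\phi_t(\nu)=\cos\nu t$ in class D and $\phi_t(\nu)=e^{-\nu t}$ in class R. The spectral theorem gives a probability measure $\mu$ on $[0,\infty)$ such that $\langle u_i\cdot g(\mathcal L)u_i\rangle=\int g\,d\mu$ for bounded $g$. In particular,

$$F(t)=\int\phi_t(\nu)\,d\mu(\nu).\tag{4}$$

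Thus $\mu$ is the power spectrum in class D and the distribution of relaxation rates in class R. Define the following function of the state at time zero:

$$\bar C_i(t)=u_i\cdot\phi_t(\mathcal L)u_i.\tag{5}$$

In class D it equals $[C_i(t)+C_i(-t)]/2$. In class R it is the average of $C_i(t)$ at fixed initial state, known as the dynamic propensity [13,14].

Now equilibrate the system at temperature $T_0$ and, from time $-t_w\le0$ on, let it evolve with the dynamics of temperature $T$. Let $\chi(t)$ be the derivative of the average of $C_i(t)$ with respect to $T_0$, at $T_0=T$. Only the initial Boltzmann weight depends on $T_0$, so

$$k_BT^2\chi(t)=\langle\delta H(-t_w)\,C_i(t)\rangle=\langle\delta W\,\bar C_i(t)\rangle.\tag{6}$$

In class D, $W=H$, and the last step uses stationarity and the conservation of $H$. In class R, $W=e^{-t_w\mathcal L}H$. There, past and future are independent given the state at time zero, and detailed balance identifies $W$ as the conditional mean of $H(-t_w)$. We define

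$$c=\frac{\langle\delta W^2\rangle}{Nk_BT^2}.\tag{7}$$

If the dynamics conserves $H$ and does not depend on $T$, then **$\chi=\chi_T$ and $c=c_p$**. This is the setting of Refs. [3,5] and of our Secs. III and IV. The derivations of the present section hold in general, and we return to the thermostatted case in Sec. V.

### C. The amplitude of local fluctuations

Choose times $t_1,\dots,t_K\ge0$ and real weights $a_k$, and characterize the local dynamics by

$$q_i=\sum_ka_k\bar C_i(t_k)=u_i\cdot g(\mathcal L)u_i,\qquad g=\sum_ka_k\phi_{t_k}.\tag{8}$$

Since $|u_i|=1$, we have $q_i^2\le|g(\mathcal L)u_i|^2$ in every state. The average of the right-hand side is $\langle u_i\cdot g(\mathcal L)^2u_i\rangle=\int g^2d\mu$ by self-adjointness. Subtracting $\langle q_i\rangle^2=(\int g\,d\mu)^2$ gives

$$\langle\delta q_i^2\rangle\le{\rm Var}_\mu(g)=\sum_{k,l}a_kA_{kl}a_l,\tag{9}$$

with equality when $u_i=\pm1$. The product rules for cosines and exponentials yield

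$$A_{kl}=\begin{cases}\tfrac12[F(t_k+t_l)+F(t_k-t_l)]-F(t_k)F(t_l)&\text{(D)},\\[2pt]F(t_k+t_l)-F(t_k)F(t_l)&\text{(R)}.\end{cases}\tag{10}$$

The amplitude of a four-point function is thus bounded by two-point data. For a single time in class R, the bound is $F(2t)-F(t)^2$. The appearance of $F(2t)$ as the overlap of two copies with a common initial state is well known [15], and Berthier and Jack found this variance in a schematic model of independently diffusing particles [14].

### D. From susceptibilities to numbers of molecules

We count correlated molecules by summing correlation coefficients:

$$\mathcal N[q]=\sum_{j=1}^N\frac{\langle\delta q_i\,\delta q_j\rangle}{\langle\delta q_i^2\rangle}.\tag{11}$$

Each term is at most one. The sum equals 1 for independent molecules and $n$ for independent groups of $n$ perfectly correlated molecules. This normalization by the self term is used in simulations [16]. We compare $\mathcal N[q]$ with the measurable number

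$$N_a=\frac{k_BT^2}{c}\,\frac{\big[\sum_ka_k\chi(t_k)\big]^2}{\sum_{k,l}a_kA_{kl}a_l}.\tag{12}$$

We assume that the numerator is nonzero, since otherwise there is nothing to prove.

*Four-point function.* Let $Q=\sum_iq_i$. By Eq. (6), $\langle\delta W\delta Q\rangle=Nk_BT^2\sum_ka_k\chi(t_k)$. The Cauchy-Schwarz inequality and Eq. (7) then give, as in the derivation of Eq. (1),

$$\sum_j\langle\delta q_i\delta q_j\rangle=\frac{\langle\delta Q^2\rangle}{N}\ge\frac{k_BT^2}{c}\Big[\sum_ka_k\chi(t_k)\Big]^2.\tag{13}$$

Dividing by $\langle\delta q_i^2\rangle$ and using Eq. (9), we obtain

$$\mathcal N[q]\ge N_a.\tag{14}$$

This is a statement about range. Suppose that at most $n_R$ molecules fit within a distance $R$ of a given one, itself included. Summing $|\delta q_i\delta q_j|\le(\delta q_i^2+\delta q_j^2)/2$ over the pairs with $r_{ij}\le R$ gives at most $n_R\sum_i\delta q_i^2$. Hence

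$$\frac{\sum_{i,j}\langle|\delta q_i\delta q_j|\,\mathbf 1_{r_{ij}\le R}\rangle}{\sum_{i,j}\langle\delta q_i\delta q_j\rangle}\le\frac{n_R}{N_a}.\tag{15}$$

A sphere that holds fewer than $N_a$ molecules cannot contain all the correlations.

*Three-point function.* Split $H$ into molecular contributions $h_j$, for instance the energy plus $P$ times the Voronoi volume. This splits $W$ into contributions $w_j$, with $w_j=h_j$ when $t_w=0$. Let $\Lambda$ be a set of molecules selected from the state at time zero, such as the $n$ molecules nearest to $i$. Define

$$G(\Lambda)=\Big\langle\delta q_i\sum_{j\in\Lambda}\delta w_j\Big\rangle,\qquad n_\Lambda=\frac{\big\langle(\sum_{j\in\Lambda}\delta w_j)^2\big\rangle}{k_BT^2c}.$$

The number $n_\Lambda$ is the heat capacity of the region in units of that of one molecule. For short-ranged static correlations, it equals the number of molecules in $\Lambda$ up to surface terms.

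For the whole sample, Eq. (6) gives $G({\rm all})=k_BT^2\sum_ka_k\chi(t_k)$. For a part of it, the Cauchy-Schwarz inequality gives $G(\Lambda)^2\le\langle\delta q_i^2\rangle\,n_\Lambda k_BT^2c$. With Eq. (9),

$$\left|\frac{G(\Lambda)}{G({\rm all})}\right|\le\sqrt{\frac{n_\Lambda}{N_a}}.\tag{16}$$

For a single time and $t_w=0$, $G(\Lambda)$ is the enthalpy-dynamics correlation of Ref. [5], summed over $\Lambda$. Indeed, replacing $\bar C_i$ by $C_i$ leaves it unchanged. This follows from conditioning on the initial state in class R, and from time-reversal symmetry for Newtonian dynamics.

The simplest case of these results, one time in class R, reads

$$N(t)=\frac{k_BT^2}{c}\,\frac{\chi(t)^2}{F(2t)-F(t)^2}.\tag{17}$$

Equations (14)–(16) hold for every $N$. They pass to the thermodynamic limit at fixed times and weights whenever $F$, $\chi$ and $c$ converge.

### E. The best use of the relaxation function

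Let $N_{\rm corr}$ be the supremum of $\mathcal N[q]$ over the variables (8). For a bulk liquid, the limit inferior $N\to\infty$ is taken first, and $F$ is assumed continuous, so that Eq. (4) still holds. Optimizing Eq. (12) leads to

$$I=\sup_{\{t_k,a_k\}}\frac{\big[\sum_ka_k\chi(t_k)\big]^2}{{\rm Var}_\mu(g)}.\tag{18}$$

To identify $I$, note that the functions $\phi_t$ span a dense subspace of $L^2(\mu)$. Indeed, if $f$ is orthogonal to all of them, the Laplace or cosine transform of $f\,d\mu$ vanishes, and so $f=0$. This subspace contains the constant $\phi_0=1$, and $\chi(0)=0$.

If $I$ is finite, the map $g\mapsto\sum_ka_k\chi(t_k)$ is therefore a bounded linear functional on a dense subspace. It vanishes on constants and has squared norm $I$. By the Riesz representation theorem, there is a unique $r\in L^2(\mu)$ with

$$\chi(t)=\int\phi_t\,r\,d\mu,\qquad\int r\,d\mu=0,\qquad I=\int r^2d\mu.\tag{19}$$

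Conversely, any such representation of $\chi$ with $r\in L^2(\mu)$ gives $I=\int r^2d\mu$.

Comparison with Eq. (4) shows that $r\,d\mu$ is the temperature derivative of the spectrum. For a spectrum with a smooth density $p$, we have $r=\partial_T\ln p$, and $I$ is the Fisher information [17]. We arrive at our main result:

$$\boxed{\;N_{\rm corr}\ \ge\ N_*=\frac{k_BT^2}{c}\,I,\qquad I=\int\frac{(\partial_Tp)^2}{p}\,d\nu\;}\tag{20}$$

The numbers $N_a$ in Eqs. (15) and (16) can be taken arbitrarily close to $N_*$, or arbitrarily large if $I=\infty$.

### F. Optimality

No larger number follows from the same data. Fix $T$, any probability measure $\mu$, any $r\in L^2(\mu)$ of zero mean, and any $c>0$. Let $n$ be the smallest positive integer with $n\ge N_*$. In each class, we construct a system with these $F$, $\chi$ and $c$ whose correlations are confined to groups of $n$ molecules.

Divide the molecules into independent groups of $n$. Each group carries two conserved, independent variables: a rate $\nu$ with equilibrium law $\mu$, and a centered Gaussian variable $\zeta$. The enthalpy of the group, shared equally among its molecules, is

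$$H_{\rm group}=k_BT^2r(\nu)+\zeta,\qquad\langle\zeta^2\rangle=k_BT^2c\,(n-N_*)\ge0.$$

Here $T$ is a fixed parameter. The density of states is chosen as $e^{H_{\rm group}/k_BT}$ times the prescribed law, which is then the Gibbs measure at $T$.

In class R, each $u_i=\pm1$ flips independently at rate $\nu/2$. In class D, each $u_i$ is a planar unit vector, with independent uniform initial angle, rotating at angular velocity $\nu$. In both cases $\mathcal Lu_i=\nu u_i$, so $\bar C_i(t)=\phi_t(\nu)$.

It follows that $F=\int\phi_t\,d\mu$, and the covariance in Eq. (6) gives $\chi=\int\phi_tr\,d\mu$. The enthalpy variance of a group is $(k_BT^2)^2I+\langle\zeta^2\rangle=nk_BT^2c$, as required. Finally, $q_i=g(\nu)$ is the same for all members of a group and is independent between groups. Hence $\mathcal N[q]=n$ for every nonconstant $q$, and the three-point function vanishes outside the group.

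Equation (20) is therefore optimal to within one molecule, in each class, among all bounds that use $F$, $\chi$ and $c$ at the given temperature.

### G. Discussion

*(i) Linear versus quadratic*—Reference [5] interprets $N_{{\rm corr},T}$ as the number of molecules correlated with a local enthalpy fluctuation. Equation (16) shows that this correlation extends over a number at least quadratic in $\chi_T$. The amplitude cannot be of order one throughout a large region, because one molecule cannot be strongly correlated with many nearly independent enthalpies. The same square root underlies the correlation-length bound of Chayes *et al.* for disordered systems [18]. The three-point and four-point functions thus obey the same lower bound on their extent.

*(ii) Relation to Eq. (1)*—Bounding the amplitude by one turns Eq. (1) into the count

$$B=\frac{k_BT^2}{c_p}\max_t\chi_T(t)^2.$$

Our gain comes from the denominator of Eq. (12) and from combining times. It concerns the extent of the correlations; we do not claim a larger unnormalized $\chi_4$. With conserved enthalpy, $N_*\ge B$ always. In class R, $F(2t)-F(t)^2\le F(t)[1-F(t)]\le1/4$, so $N_*\ge4B$ for any line shape.

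*(iii) The domain formula recovered*—By Eq. (19), $I\ge(\int fr\,d\mu)^2/{\rm Var}_\mu(f)$ for every $f\in L^2(\mu)$. This is the Cramér-Rao inequality [17]. Taking $f=\ln\nu$ gives

$$N_{\rm corr}\ge\frac{k_BT^2}{c}\,\frac{\big(\partial_T\int\ln\nu\,d\mu\big)^2}{{\rm Var}_\mu(\ln\nu)}.\tag{21}$$

In class R, this is Eq. (3), now as a theorem. It has the form of the estimates of Refs. [11,12], apart from their choices of heat capacity and width. It is as strong as Eq. (20) only when $r$ is linear in $\ln\nu$.

*(iv) Different probes*—Two probes may give different values of $N_*$, as they do for $N_{{\rm corr},T}$ [5]. Each is a lower bound on the range of dynamic correlations in the same liquid, so the largest should be retained.

## III. Evaluation from relaxation data

Time-temperature superposition (TTS) means $F=\Phi(t/\tau(T))$, so that $T\chi_T=\lambda\,t\,\partial_tF$. The Kohlrausch (KWW) form is $\Phi(x)=\exp(-x^\beta)$, with $0<\beta<1$. When both hold,

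$$B=\frac{k_B}{c_p}\left(\frac{\beta\lambda}{e}\right)^2.$$

### A. Reversible dynamics

No inversion of the spectrum is needed. For $s>0$, the moments of the relaxation time are integrals of the data:

$$M_s=\int\nu^{-s}d\mu=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}F(t)\,dt.\tag{22}$$

Suppose that $M_{2s}$ and $I$ are finite, the case $I=\infty$ being trivial. Then $\nu^{-s}r$ is integrable, and Fubini's theorem gives

$$\int\nu^{-s}r\,d\mu=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\chi_T(t)\,dt\equiv\partial_TM_s.$$

The Cramér-Rao inequality with $f=\nu^{-s}$ yields, without TTS,

$$N_*\ge\frac{k_BT^2}{c_p}\,\frac{(\partial_TM_s)^2}{M_{2s}-M_s^2}.\tag{23}$$

Under TTS, $T\partial_TM_s=-s\lambda M_s$. For the KWW function, $M_s=\tau^s\,\Gamma(1+s/\beta)/\Gamma(1+s)$. Choose $s=\beta/(1-\beta)$, so that $s/\beta=s+1$. Then

$$M_s=(s+1)\tau^s,\qquad M_{2s}=(2s+2)(2s+1)\tau^{2s},\qquad\frac{M_{2s}}{M_s^2}-1=1+2\beta.$$

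Substituting in Eq. (23),

$$N_{\rm corr}\ge\frac{k_B\lambda^2}{c_p}\,\frac{\beta^2}{(1-\beta)^2(1+2\beta)}=\frac{e^2}{(1-\beta)^2(1+2\beta)}\,B.\tag{24}$$

The denominator equals $1-3\beta^2+2\beta^3$ and decreases from 1 to 0. The gain over $B$ is therefore always larger than $e^2$, and it diverges as $\beta\to1$. For $\beta=1/2$, the variable $1/\nu$ has a gamma distribution and $r$ is linear in it, so Eq. (24) gives $N_*$ exactly.

Equation (24) relies on the long-time tail of $F$. A more conservative bound, which uses only the times $\tau$ and $2\tau$, follows from Eq. (17):

$$N(\tau)=\frac{B}{e^{-2^\beta}-e^{-2}}.\tag{25}$$

### B. Newtonian dynamics

In class D no Markov hypothesis is made. By the fluctuation-dissipation theorem, the density $p(y)$ of $\mu$ in the variable $y=\ln\omega$ is proportional to the loss $\epsilon''(\omega)$ of the probe. Under TTS, temperature translates $p$, so $r=-(\lambda/T)\,p'/p$. Then

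$$N_*=\frac{k_B\lambda^2}{c_p}\,J,\qquad J=\frac{\int(\partial\ln\epsilon''/\partial\ln\omega)^2\,\epsilon''\,d\ln\omega}{\int\epsilon''\,d\ln\omega}.\tag{26}$$

Thus $J$ is the mean squared slope of the loss peak on a log-log plot. A Debye peak gives $J=1/2$, in place of the factor $e^{-2}$ in $B$.

For the KWW function, the frequency is distributed as a relaxation rate times the modulus of an independent Cauchy variable. The logarithm of the rate has variance $\partial_s^2\ln M_s|_{s=0}=(\pi^2/6)(\beta^{-2}-1)$, and that of the Cauchy factor has variance $\pi^2/4$. Equation (21) gives

$$N_{\rm corr}\ge\frac{12e^2}{\pi^2(2+\beta^2)}\,B.\tag{27}$$

### C. Robustness

For a finite set of times with invertible $A$, the best weights are $a=A^{-1}\chi$. Any other weights give a valid bound, which makes experimental errors easy to include. Suppose the measured values of $F$ lie in $[-1,1]$ and have errors at most $\varepsilon$, and those of $\chi$ have errors at most $\varepsilon'$. Each $A_{kl}$ is then in error by at most $3\varepsilon$. With $\|a\|=\sum_k|a_k|$, the measured values guarantee

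$$N_{\rm corr}\ge\frac{k_BT^2}{c}\,\frac{\big(|\sum_ka_k\chi(t_k)|-\varepsilon'\|a\|\big)_+^2}{\sum_{k,l}a_kA_{kl}a_l+3\varepsilon\|a\|^2}.\tag{28}$$

This form is preferable to extrapolating a fit, because $I$ is sensitive to sharp features of the fitted spectrum.

Fast motion has a simple effect. Suppose the $\alpha$ process occupies a separate part of the spectrum, with weight $f_\alpha$. Take as test function its own $r$ on that part and zero elsewhere. This gives $I\ge f_\alpha I_\alpha$, where $I_\alpha$ is computed from the normalized $\alpha$ spectrum.

### D. Collective probes

Dielectric spectroscopy measures the total dipole, to which Eq. (9) does not apply. A related bound survives. For any observable $O$, let $F=\langle O(0)\cdot O(t)\rangle/\langle O^2\rangle$, and define $\mu$, $\chi$ and $I$ from this ratio. Let $W_O$ and ${\rm Var}_O(W)$ be the mean and variance of $W$ under the weight $O^2/\langle O^2\rangle$. Differentiating the ratio gives

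$$k_BT^2\sum_ka_k\chi(t_k)=\frac{\langle(W-W_O)\,O\cdot g(\mathcal L)O\rangle}{\langle O^2\rangle}.$$

A constant can be subtracted from $g$ without changing the right-hand side. The Cauchy-Schwarz inequality bounds its square by ${\rm Var}_O(W)\,{\rm Var}_\mu(g)$, so

$$(k_BT^2)^2I\le{\rm Var}_O(W).\tag{29}$$

Suppose now that the liquid consists of identical independent regions of $n$ molecules, as in the Adam-Gibbs picture [19], with arbitrary internal dynamics in class D or R. If $O$ is additive and has zero mean by symmetry, one region has the same $F$ and $\chi$ as the bulk. Equation (29) then applies to that region. For $W=H$ and $b=1/k_BT$, we have ${\rm Var}_O(H)=nk_BT^2c_p+\partial_b^2\ln\langle O^2\rangle$, whence

$$n\ge N_*-\frac{\partial_b^2\ln\langle O^2\rangle}{k_BT^2c_p}.\tag{30}$$

The correction is a static quantity, fixed by the temperature dependence of the static susceptibility.

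## IV. Lower bounds for a range of glassformers

Table I evaluates the bounds at $T_g$, with $\lambda=m\ln10$. The fragilities $m$ and exponents $\beta$ are from Table I of Ref. [6], and $c_p$ and $N_{{\rm corr},T}$ are from Ref. [5].

The entries are conditional on three approximations: a KWW shape with TTS, $f_\alpha\simeq1$, and the treatment of the measured correlator as a single-molecule one. If the last fails, they should be read through Eq. (30).

**Table I.** Lower bounds on the number of correlated molecules at $T_g$. The last three columns are rounded down.

| Liquid | $m$ | $\beta$ | $c_p/k_B$ | $N_{{\rm corr},T}$ | $B$ | Class D, Eq. (27) | Class R, Eq. (25) | Class R, Eq. (24) |
|---|---|---|---|---|---|---|---|---|
| glycerol | 54 | 0.68 | 21.0 | 8.2 | 46 | 160 | 690 | 1400 |
| *o*-terphenyl | 97 | 0.55 | 40.1 | 9.2 | 51 | 190 | 530 | 880 |
| salol | 86 | 0.58 | 38.5 | 8.6 | 46 | 170 | 520 | 890 |
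| propylene carbonate | 94 | 0.70 | 19.7 | 15.9 | 157 | 560 | 2500 | 5300 |
| propylene glycol | 53 | 0.72 | 18.0 | 9.4 | 58 | 200 | 1000 | 2200 |
| *m*-toluidine | 102 | 0.57 | 23.2 | 11.7 | 105 | 400 | 1100 | 1900 |
| B$_2$O$_3$ | 35 | 0.62 | 15.8 | 10.1 | 21 | 80 | 260 | 480 |

The last column is 17 to 39 times $B$. It also exceeds, by factors of 4 to 17, the estimates $N_{{\rm corr},4}$ of Ref. [6], even though those use the smaller specific heat $\Delta c_p$. For glycerol in class R, Eq. (16) shows that a region with $n_\Lambda=10$ carries at most about 12% of $\chi_T(\tau)$.

The growth law also differs from that of $N_{{\rm corr},T}$. Under TTS, $N_*=k_BJ\lambda^2/c_p$ in either class, with a temperature-independent shape factor $J$. If the barrier $k_BT\ln(\tau/\tau_0)$ does not decrease on cooling, differentiating it gives $\lambda\ge\ln(\tau/\tau_0)$. Therefore

$$N_{\rm corr}\ge\frac{k_BJ}{c_p}\,\ln^2(\tau/\tau_0).\tag{31}$$

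For bounded $c_p$, an asymptotic law $\ln\tau\sim N_{\rm corr}^\psi$ then requires $\psi\le1/2$. This contrasts with the indicative value $\psi=1.4$ fitted to $N_{{\rm corr},T}$ in Ref. [5].

## V. Structural correlations without energy conservation

When $H$ is conserved, some of the correlations counted above may be weak and carried far by heat conduction. The bounds, like Eq. (1), are then large even for a simple Arrhenius process [4,5]. To isolate the role of structure, consider class R with the vibrations acting as a thermostat. Equation (1) does not hold for such dynamics [4,20], but all of Sec. II does.

The response $\chi$ is now that of the two-time correlation function measured after a small temperature jump. By self-adjointness, Eq. (7) becomes

$$c=\frac{\langle\delta H(0)\,\delta H(2t_w)\rangle}{Nk_BT^2}.$$

Differentiating the initial weight, as in Eq. (6), shows that this is the part of the specific heat still unrelaxed at a time $2t_w$ after the jump. If $2t_w$ lies on the plateau between the fast and the structural relaxation, then $c=\Delta c_p$. The configurational specific heat is thus legitimate, provided $\chi_T$ is replaced by the aging response. The resulting bound vanishes for an activated process whose rate does not depend on the state of the material.

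Equations (14) and (17) can now be written as

$$F(2t)-F(t)^2\ \ge\ \frac{k_BT^2\,\chi(t)^2}{\Delta c_p\,N_{\rm corr}}.\tag{32}$$

The left-hand side vanishes for exponential decay. In a reversible system with finite $N_{\rm corr}$, any linear dependence of the relaxation on the preparation temperature therefore forces the equilibrium decay to be nonexponential. This is a quantitative link between stretching and the correlation volume, which Eq. (2) does not provide.

As an illustration, suppose that the aging data follow the Tool-Narayanaswamy parametrization [21]. The correlator is $\Phi\big(\int_0^tdt'/\tau(t')\big)$, and $\partial\ln\tau/\partial\ln T_f=-(1-x)\lambda$, where $x$ is the nonlinearity parameter. The fictive temperature relaxes as $T_f-T=(T_0-T)\Psi(t)$. To first order in $T_0-T$,

$$T\chi(t)=(1-x)\,\lambda\,\partial_tF(t)\int_0^t\Psi(t')\,dt'.\tag{33}$$

Taking $\Psi=F$ of KWW form and $t=\tau$ in Eq. (32), we find

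$$N_{\rm corr}\ge(1-x)^2K(\beta)\,N_{{\rm corr},4},\qquad K(\beta)=\frac{\big(\int_0^1e^{-z^\beta}dz\big)^2}{e^{-2^\beta}-e^{-2}}.\tag{34}$$

Here $K\simeq2.6$, 3.6 and 5.4 for $\beta=0.5$, 0.6 and 0.7. For $x=1/2$, the structural correlations alone thus involve at least 0.6 to 1.3 times $N_{{\rm corr},4}$ molecules, far more than $N_{{\rm corr},T}$. The parametrization serves only to estimate $\chi$; Eq. (32) does not depend on it.

## VI. Concluding remarks

The relaxation function contains enough information to bound the amplitude of dynamic fluctuations, and hence to turn its temperature derivative into an absolute number of molecules. The best such number is $k_BT^2I/c$. It bounds the extent of both the three-point and the four-point functions, contains the earlier derivative-based and width-based bounds as weaker cases, and is attained to within one molecule in each class of dynamics.

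These results have three limits. First, they are lower bounds, so they cannot show that the growth of correlations is modest. Second, the largest entries of Table I require a reversible Markov description of the slow dynamics, whereas Eqs. (26) and (27) do not. Third, with conserved enthalpy the bounds do not separate structural correlations from those mediated by heat. That separation requires the aging response of Sec. V, and single-molecule correlation functions measured after small temperature jumps would provide it.

## References

[1] M. D. Ediger, Annu. Rev. Phys. Chem. **51**, 99 (2000).

[2] L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[3] L. Berthier *et al.*, Science **310**, 1797 (2005).

[4] L. Berthier, G. Biroli, J.-P. Bouchaud, W. Kob, K. Miyazaki, and D. R. Reichman, J. Chem. Phys. **126**, 184503 and 184504 (2007).

[5] C. Dalle-Ferrier *et al.*, Phys. Rev. E **76**, 041510 (2007); arXiv:0706.1906.

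[6] S. Capaccioli, G. Ruocco, and F. Zamponi, arXiv:0710.1249.

[7] C. M. Roland, D. Fragiadakis, D. Coslovich, S. Capaccioli, and K. L. Ngai, J. Chem. Phys. **133**, 124507 (2010).

[8] C. Crauste-Thibierge *et al.*, Phys. Rev. Lett. **104**, 165703 (2010); S. Albert *et al.*, Science **352**, 1308 (2016).

[9] A. Loidl, P. Lunkenheimer, and K. Samwer, arXiv:2611.19883.

[10] C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann, and T. Rizzo, arXiv:2608.21219.

[11] E. Donth, J. Non-Cryst. Solids **53**, 325 (1982).

[12] C. T. Moynihan and J. Schroeder, J. Non-Cryst. Solids **160**, 52 (1993).

[13] A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[14] L. Berthier and R. L. Jack, Phys. Rev. E **76**, 041509 (2007).

[15] A. Barrat, R. Burioni, and M. Mézard, J. Phys. A **29**, 1311 (1996).

[16] See, e.g., *Molecular motion at the experimental glass transition*, arXiv:2506.21290.

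[17] C. R. Rao, *Linear Statistical Inference and Its Applications*, 2nd ed. (Wiley, New York, 1973).

[18] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[19] G. Adam and J. H. Gibbs, J. Chem. Phys. **43**, 139 (1965).

[20] G. Szamel and E. Flenner, Phys. Rev. E **74**, 021507 (2006).

[21] A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946); O. S. Narayanaswamy, *ibid.* **54**, 491 (1971).
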